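\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ored}{\mathcal{O}^{\mathrm{red}}}
\newcommand{\Ocl}{\mathcal{O}^{\mathrm{cl}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{The cohomology of Frobenius kernels of $\GL_n$\\ and reduced one-dimensional bordisms}
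\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_r$ be the $r$th Frobenius kernel of $\GL_n$ in characteristic $p$. We compute the ring $H^*(G_r,k)$ in degrees at most $n$, for all $p$ and all $r$. In this range it is the ring of functions on $r$-tuples of commuting $p$-nilpotent matrices, modulo the coefficients of the characteristic polynomials of their monomials. In particular, it is concentrated in even degrees and has a good filtration, whose multiplicities we determine.

The proof draws invariants of matrices as one-dimensional bordisms and deletes the closed components. We show that the resulting reduced representation ring of any connected graded algebra has a good filtration in a stable range. In the second part of the paper we compare it with extensions between Frobenius twists, for which we prove a stable range independent of $p$ and $r$.
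\end{abstract}

\section{Introduction}

Much of the representation theory of a reductive group $G$ in characteristic $p$ is controlled by its Frobenius kernels $G_r$. Their cohomology rings underlie the theory of support varieties and govern the cohomology of $G$ in twisted modules. For $r=1$ these rings are well understood. If $p$ exceeds the Coxeter number, then $H^*(G_1,k)$ is the coordinate ring of the nilpotent cone \cite{AJ84,FP86}. Under geometric hypotheses a similar description holds for many smaller primes \cite{BNPP14}.

The corresponding problem for $r\ge2$ has remained open. Friedlander and Suslin \cite{FS97} proved that $H^*(G_r,k)$ is finitely generated, and Suslin, Friedlander, and Bendel \cite{SFB97a,SFB97b} determined it up to nilpotents and $p$th powers. This does not determine any individual cohomology group. To our knowledge, the groups have been computed only for $\SL_2$ \cite{Ngo13} and in degrees at most three \cite{BNP07,BNP16}. It is also open whether they have good filtrations. This is the case of trivial coefficients in a conjecture of Donkin, which fails for general coefficient modules \cite{vdK93}; see the introduction of \cite{BNP07}.

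Our main theorem solves both problems for $G=\GL_n$ in a range of degrees that grows with $n$. We work over an algebraically closed field $k$ of characteristic $p>0$, and write $H^*(G_r,k)^{(-r)}$ for the cohomology regarded as a module over $G/G_r\cong G$.

\begin{theorem}\label{theorem:1}
Let $n,r\ge1$ and let $p$ be any prime. Let $X_1,\dots,X_r$ be $n\times n$ matrices of indeterminates, with the entries of $X_j$ in degree $2p^{j-1}$. Let $R_{n,r}$ be the quotient of the polynomial ring on these entries by the relations
\[
 X_iX_j=X_jX_i,\qquad X_j^p=0,\qquad \det(z-X_1^{c_1}\cdots X_r^{c_r})=z^n ,
\]
where $0\le c_j<p$ and not all $c_j$ are zero. The Friedlander--Suslin classes define a $G$-equivariant map of graded rings
\[
 R_{n,r}\longrightarrow H^*(G_r,k)^{(-r)},
\]
and this map is an isomorphism in degrees $\le n$. For $t\le n$ the module $H^t(G_r,k)^{(-r)}$ is zero if $t$ is odd, and has a good filtration if $t$ is even.
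\end{theorem}

The classes and the first two families of relations are due to \cite{FS97,SFB97a}. What we prove is that the third family holds, and that there are no further generators or relations up to degree $n$. This settles the stable problem, in which $n\to\infty$. We do not determine the cohomology above degree $n$, and the presentation can fail there: for $n=p=r=2$ it fails in degree $3$ (Warning \ref{war:sharp}).

\subsection*{The reduction theorem}

The idea of the proof comes from topology. Steinebrunner \cite{Ste21} splits a bordism into its closed components and the rest, which he calls reduced, and shows that deleting closed components gives a fiber sequence of bordism categories. In dimension one the reduced category is homotopically discrete, because intervals have no symmetries. We use no theorem of \cite{Ste21}, but we apply this decomposition and this observation to invariant theory.

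Let $A=k\oplus\bar A$ be a connected graded algebra, let $V=k^n$, and let $\cO(A)$ be the coordinate ring of the scheme of representations of $A$ on $V$. An invariant of a representation together with some vectors and covectors can be drawn as a one-dimensional bordism labelled by elements of $A$. Circles give the coefficients of characteristic polynomials. Intervals give matrix coefficients $\xi(X_wv)$. Setting the former to zero defines the \emph{reduced representation ring} $\Ored(A)$.

To state our result about it, let $\cH$ be the ring of functions of $a=\lfloor n/2\rfloor$ vectors $v_j$ and $a$ covectors $\xi_i$, modulo the span $Q$ of the contractions $\xi_i(v_j)$. Write $\cH_d$ for its part of bidegree $(d,d)$.

\begin{theorem}\label{theorem:2}
Let $A$ be a connected graded algebra of finite type and let $m,d\le n/2$. Then $\Ored(A)_m$ has a good filtration, and the labelled intervals define an isomorphism
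\[
 S^d(\bar A\ot Q)_m\xrightarrow{\ \cong\ }\bigl(\Ored(A)_m\ot\cH_d\bigr)^G .
\]
\end{theorem}

The crucial point is that the left-hand side depends only on the graded vector space underlying $A$. It is therefore unchanged, up to homotopy, when $A$ is replaced by a free resolution. This is our analogue of the discreteness of the reduced bordism category.

The description of invariants by diagrams is classical \cite{Pro76,Don94}. The use of free resolutions comes from derived representation schemes, studied in characteristic zero by Berest, Khachatryan, and Ramadoss \cite{BKR13,BR16}.

\subsection*{Extensions of Frobenius twists}

The ring $R_{n,r}$ is $\Ored(A_r)$, where $A_r=\Ext^*_\cP(I^{(r)},I^{(r)})$ is the algebra of self-extensions of the Frobenius twist in the category $\cP$ of strict polynomial functors. Franjou, Friedlander, Scorichenko, and Suslin \cite{FFSS99} computed the extensions between twisted divided and symmetric powers in $\cP$, and their answer is the span of the reduced bordisms labelled by $A_r$. Their calculation is the main external input to our proof. It is the closest earlier work, along with the untwisting theorems of Cha{\l}upnik and Touz\'e \cite{Cha15,Tou13}.

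The usual comparison between $\cP$ and $\GL_n$, for twists of functors of degree $d$, requires $n\ge p^rd$. We replace this by a condition on the cohomological degree. Below, $\ell(\lambda)$ is the number of non-zero parts of $\lambda$.

\begin{theorem}\label{theorem:3}
Let $\lambda$ and $\mu$ be compositions of the same integer. For all $r\ge0$ and all $t\le 2n-\ell(\lambda)-\ell(\mu)$, evaluation on $V$ is an isomorphism
\[
 \Ext^t_\cP(\Gamma^{\lambda(r)},S^{\mu(r)})\longrightarrow
 \Ext^t_G(\Gamma^\lambda(V)^{(r)},S^\mu(V)^{(r)}).
\]
\end{theorem}

\subsection*{Application: multiplicities}

For partitions with $\ell(\lambda)+\ell(\mu)\le n$, let $[\lambda,\mu]=(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$ and let $\nabla[\lambda,\mu]$ be the induced module of this highest weight. Write $s_\lambda*s_\mu$ for the Kronecker product of Schur functions.

\begin{theorem}\label{theorem:4}
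Let $2m\le n$. The sections of a good filtration of $H^{2m}(G_r,k)^{(-r)}$ are modules $\nabla[\lambda,\mu]$ with $|\lambda|=|\mu|$. The multiplicity of $\nabla[\lambda,\mu]$ is the coefficient of $u^m$ in
\[
 (s_\lambda*s_\mu)(u,u^2,\dots,u^{p^r-1}).
\]
The same coefficient is the dimension of $H^{2m}(G,\nabla[\lambda,\mu]^{(r)})$.
\end{theorem}

The answer depends on $p$ and $r$ only through $p^r$. As $p^r\to\infty$ it becomes the formula for the stable generalised exponents of $\mathfrak{gl}_n(\mathbb C)$, see \cite{Sta84}.

\subsection*{Outline}

The first part of the paper is invariant theory. In section \ref{sec:recall} we recall good filtrations and construct a functor that detects small modules. Section \ref{sec:closed} separates invariants into closed and reduced ones, and section \ref{sec:reduction} proves Theorem \ref{theorem:2}. The second part is about cohomology. Section \ref{sec:twists} proves Theorem \ref{theorem:3}, and section \ref{sec:identify} deduces Theorems \ref{theorem:1} and \ref{theorem:4}.

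\part{The reduction theorem}

\section{Recollections on good filtrations and harmonic polynomials}\label{sec:recall}

Throughout, $V=k^n$, $G=\GL(V)$, and $a=\lfloor n/2\rfloor$. All $G$-modules are rational.

\subsection{Good filtrations}

For a dominant weight $\nu\in\mathbb Z^n$ let $\nabla(\nu)$ be the induced module, with simple socle $L(\nu)$. Let $\nu^*$ be the highest weight of $L(\nu)^*$. We call a finite-dimensional module $X$ \emph{good} if it has a filtration with sections of the form $\nabla(\nu)$. The multiplicities $(X:\nabla(\nu))$ are determined by the character of $X$.

\begin{fact}[{\cite[II.4]{Jan03}, and \cite{ABW82} for (4)}]\label{fact:good}\
\begin{enumerate}
\item Tensor products and direct summands of good modules are good. So is the quotient of a good module by a good submodule.
\item If $X$ is good, then $H^s(G,X)=0$ for $s>0$. If $X$ and $Y$ are good, then
\[\dim(X\ot Y)^G=\sum_\nu(X:\nabla(\nu^*))\,(Y:\nabla(\nu)).\]
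\item If $X$ is good and $\nu$ is minimal among the weights with $(X:\nabla(\nu))\ne0$, then $\nabla(\nu)$ embeds in $X$.
\item The modules $S^d(V)$, $S^d(V^*)$, and $S^d(V^*\ot V)$ are good.
\end{enumerate}
\end{fact}

By (1), a module with a finite left resolution by good modules is good. By (2), such a resolution stays exact under $(X\ot-)^G$ for every good $X$.

\subsection{Harmonic polynomials}

\begin{defn}
Consider the polynomial functions of vectors $v_1,\dots,v_a\in V$ and covectors $\xi_1,\dots,\xi_a\in V^*$. Let $\cS_d$ be the space of those that have degree $d$ in the vectors and degree $d$ in the covectors, and let $\cS=\bigoplus_d\cS_d$. We have $G$-maps
\[
 \iota_{ij}:\End(V)\longrightarrow\cS_1,\qquad f\longmapsto\xi_i(fv_j).
\]
Let $Q\subset\cS_1^G$ be the span of the $a^2$ elements $q_{ij}=\iota_{ij}(\mathrm{id})$, and let $\cH=\cS/(Q)$.
\end{defn}

These rings are also multigraded by the degrees in the individual $\xi_i$ and $v_j$. We record these degrees by variables $x_i$ and $y_j$.

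\begin{lem}\label{lem:harmonic}
For $d\le a$ the Koszul complex
\begin{equation}\label{eqn:koszul}
 0\to\cS_0\ot\Lambda^dQ\to\dots\to\cS_{d-1}\ot Q\to\cS_d\to\cH_d\to0
\end{equation}
is exact. The module $\cH_d$ is good, with multigraded character
\begin{equation}\label{eqn:char}
 \ch\cH_d=\sum_{\lambda,\mu\vdash d}\ch\nabla[\lambda,\mu]\cdot s_\lambda(x)s_\mu(y),
\end{equation}
and it contains $L[\lambda,\mu]$ as a submodule for all $\lambda,\mu\vdash d$.
\end{lem}

\begin{proof}
Stratify the common zero locus of the $q_{ij}$ by the dimension $c$ of the span of the $v_j$. The stratum has dimension
\[
 c(n+a-c)+a(n-c)=an+c(n-c).
\]
Since $c\le a\le n/2$, this is at most $2an-a^2$. So the $q_{ij}$ form a regular sequence and \eqref{eqn:koszul} is exact. Each $\cS_e$ is good by Fact \ref{fact:good}, and hence so is $\cH_d$.

The resolution also shows that the character of $\cH_d$ is independent of the characteristic. In characteristic zero \eqref{eqn:char} is the classical decomposition of harmonic polynomials, which is valid for $n\ge2a$ \cite{KV78}.

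Now consider the summand of $\cH_d$ of multidegree $x^\lambda y^\mu$. By \eqref{eqn:char} it contains $\nabla[\alpha,\beta]$ with multiplicity $K_{\alpha\lambda}K_{\beta\mu}$, a product of Kostka numbers. This is $1$ for $(\alpha,\beta)=(\lambda,\mu)$. It is zero unless $\alpha$ dominates $\lambda$ and $\beta$ dominates $\mu$, and in that case $[\alpha,\beta]\ge[\lambda,\mu]$. By Fact \ref{fact:good}(3) the summand contains $\nabla[\lambda,\mu]$, and hence its socle.
\end{proof}

\subsection{Detecting small modules}

\begin{defn}
A finite-dimensional $G$-module is \emph{small} if each of its weights $\nu$ satisfies $\sum\nu_i=0$ and $\sum|\nu_i|\le n$. For any $G$-module $X$ we set
\[
 \Phi(X):=\bigoplus_{d\le a}(X\ot\cH_d)^G.
\]
\end{defn}

Duals and subquotients of small modules are small. The small simple modules are among the $L[\lambda,\mu]$ with $|\lambda|=|\mu|\le a$. The functor $\Phi$ is left exact. By Fact \ref{fact:good} it is exact on any short exact sequence whose first term is good.

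\begin{lem}\label{lem:detect}\
\begin{enumerate}
\item If $X$ is small and $\Phi(X)=0$, then $X=0$.
\item Let $f:X\to Y$ be a map of small modules, with $X$ good. If $\Phi(f)$ is an isomorphism, then so is $f$.
\item Let $0\to C_N\to\dots\to C_0\to0$ be a complex of small good modules with $H_j(\Phi C)=0$ for $j>0$. Then $H_j(C)=0$ for $j>0$, the module $H_0(C)$ is good, and $\Phi(H_0C)=H_0(\Phi C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X\ne0$, then $X^*$ has a simple quotient. By Lemma \ref{lem:harmonic} this embeds in some $\cH_d$ with $d\le a$. Hence $(X\ot\cH_d)^G=\Hom_G(X^*,\cH_d)\neq0$.

(2) By left exactness $\Phi(\ker f)=0$, so $f$ is injective. As $X$ is good, $\Phi(Y/X)$ is the cokernel of $\Phi(f)$. It vanishes, so $Y/X=0$.

(3) Let $B_j\subset Z_j\subset C_j$ be the boundaries and cycles. We show by descending induction on $j$ that $B_j$ is good and that $\Phi(C_{j+1})\to\Phi(B_j)$ is onto. This is clear for $j=N$. If it holds for $j$, then
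\[
 \Phi(H_jC)=\Phi(Z_j)/\Phi(B_j)=H_j(\Phi C).
\]
For $j>0$ part (1) now gives $Z_j=B_j$. So $Z_j$ is good, $B_{j-1}=C_j/Z_j$ is good, and $\Phi(C_j)\to\Phi(B_{j-1})$ is onto. For $j=0$ we obtain the remaining claims.
\end{proof}

\section{Closed and reduced invariants}\label{sec:closed}

By a \emph{connected algebra} we mean an associative graded algebra $A=k\oplus\bar A$, where $\bar A=\bigoplus_{m\ge1}A_m$ and each $A_m$ is finite-dimensional. We call $m$ the \emph{level}. No signs are attached to it.

\begin{defn}\label{defn:red}
Let $\cO(A)$ be the universal commutative algebra equipped with an algebra map
\[
 A\longrightarrow\End(V)\ot\cO(A),\qquad w\longmapsto X_w .
\]
It is graded by level, and $G$ acts on it in such a way that each $X_w$ is invariant. The \emph{reduced representation ring} $\Ored(A)$ is the quotient of $\cO(A)$ by the relations $\det(z-X_w)=z^n$ for all homogeneous $w\in\bar A$.
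\end{defn}

Both rings are functorial in $A$. They are generated by the entries of the $X_w$ with $w\in\bar A$, which have positive level and whose weights are roots or zero. Hence $\cO(A)_m$ and $\Ored(A)_m$ are small for $m\le a$.

\begin{defn}
Let $\pi:S(A\ot Q)\to(\cO(A)\ot\cS)^G$ be the ring map that sends $w\ot q_{ij}$ to $\iota_{ij}(X_w)=\xi_i(X_wv_j)$. It is natural in $A$ and sends $1\ot q_{ij}$ to $q_{ij}$. It therefore induces maps
\[
 S(\bar A\ot Q)\longrightarrow(\cO(A)\ot\cH)^G\longrightarrow(\Ored(A)\ot\cH)^G,
\]
and we write $\bar\pi$ for the composite.
\end{defn}

For the rest of this section $A=T(W)$ is a free connected algebra, and we fix a homogeneous basis of $W$. Then $\cO(A)=S(\End(V)^*\ot W)$, which is good in each level by Fact \ref{fact:good}. We write $\Ocl(A):=\cO(A)^G$.

\begin{defn}
A \emph{labelled bordism} is a compact oriented $1$-manifold with finitely many marked interior points, at least one on every circle. Each marked point is labelled by a basis element of $W$, and each boundary point by an element of $\{1,\dots,a\}$. The \emph{degree} is the number of intervals, and the \emph{level} is the sum of the levels of the marked points. A labelled bordism is \emph{closed} if it has no intervals and \emph{reduced} if it has no circles. We consider labelled bordisms up to diffeomorphisms that preserve orientations and labels.
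\end{defn}

\begin{lem}\label{lem:decomposition}
For $A=T(W)$ we have $\Ored(A)=k\ot_{\Ocl(A)}\cO(A)$. Moreover, the map
\[
 \Ocl(A)\ot S(A\ot Q)\longrightarrow(\cO(A)\ot\cS)^G,\qquad f\ot g\longmapsto f\cdot\pi(g)
\]
is bijective in level $m$ and degree $d$ whenever $m+d\le n$.
\end{lem}

\begin{proof}
Only finitely many basis elements contribute to a given level, so we may assume that $W$ is finite-dimensional. Donkin's theorem \cite{Don94} says that, in any characteristic, the polynomial invariants of the representations of a quiver with fixed dimension vector are generated by the coefficients of the characteristic polynomials of oriented cycles.

Apply this first to the quiver with one vertex of dimension $n$ and one loop for each basis element. We find that $\Ocl(A)$ is generated by the coefficients of the polynomials $\det(z-X_w)$, for $w$ a non-empty word. For any homogeneous $w\in\bar A$ the non-leading coefficients are invariants of positive level. Together these facts give the first claim.

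Now add a vertex of dimension one, with $a$ arrows to the old vertex and $a$ arrows back. The new factor $\GL_1$ acts like the centre of $G$, so the ring of invariants is $(\cO(A)\ot\cS)^G$. A cycle through the new vertex has rank at most one, and its trace is a product of terms $\xi_i(X_wv_j)$. Hence the map in the lemma is surjective.

It remains to compare dimensions. By Fact \ref{fact:good}(2) the dimensions of both sides are the same as in characteristic zero, so we count there. Consider the part of $\cO(A)_m\ot\cS_d$ of degree $l\le m$ in the matrix entries. It is obtained from a sum of copies of $V^{\ot(l+d)}\ot(V^*)^{\ot(l+d)}$ by taking coinvariants under $\Sigma_l\times\Sigma_d\times\Sigma_d$. Since $l+d\le n$, the complete contractions form a basis of the $G$-invariants of each copy. The symmetric groups permute these basis elements, and the orbits are exactly the labelled bordisms of level $m$ and degree $d$ with $l$ marked points.

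Every labelled bordism is uniquely the disjoint union of a closed one and a reduced one. The closed ones index a basis of $\Ocl(A)$, by the case $d=0$. A labelled interval is determined by its two boundary labels and the word read along it, so the reduced ones index the monomial basis of $S(A\ot Q)$. The dimensions therefore agree.
\end{proof}

\section{The reduction theorem}\label{sec:reduction}

In terms of $\Phi$, Theorem \ref{theorem:2} says that for $m\le a$ the module $\Ored(A)_m$ is good and
\[
 \bar\pi:S^{\le a}(\bar A\ot Q)_m\longrightarrow\Phi(\Ored(A)_m)
\]
is an isomorphism. We prove this by two applications of Lemma \ref{lem:detect}(3). The first removes the closed components, and the second imposes the relations of $A$.

\begin{lem}\label{lem:free}
Theorem \ref{theorem:2} holds for free algebras $A=T(W)$.
\end{lem}

\begin{proof}
Let $m,d\le a$, so that $m+d\le n$. As $\cO(A)_m$ is good, the complex \eqref{eqn:koszul} stays exact under $(\cO(A)_m\ot-)^G$. So $(\cO(A)\ot\cH)^G$ is the quotient of $(\cO(A)\ot\cS)^G$ by the $q_{ij}$ in this range. Lemma \ref{lem:decomposition} now gives an isomorphism of $\Ocl(A)$-modules
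\begin{equation}\label{eqn:free}
 \Ocl(A)\ot S^{\le a}(\bar A\ot Q)\cong\Phi(\cO(A))\qquad\text{in levels }\le a.
\end{equation}

Let $C$ be the level $m$ part of the normalised bar complex that computes $\mathrm{Tor}^{\Ocl(A)}(k,\cO(A))$, so that
\[
 C_j=\bigl(\Ocl(A)_{>0}^{\ot j}\ot\cO(A)\bigr)_m .
\]
These modules are small and good, and they vanish for $j>m$. By Lemma \ref{lem:decomposition} we have $H_0(C)=\Ored(A)_m$. By \eqref{eqn:free}, $\Phi C$ is the level $m$ part of the bar complex of a free module. Its homology is therefore $S^{\le a}(\bar A\ot Q)_m$, concentrated in degree zero. The claim follows from Lemma \ref{lem:detect}(3).
\end{proof}

For a general connected algebra $A$, let $F_\bullet\to A$ be the simplicial resolution given by the comonad $A\mapsto T(\bar A)$. Thus $F_s=T(W_s)$, with $W_0=\bar A$ and $W_{s+1}=\bar F_s$. Each $F_s$ is a free connected algebra. The augmented simplicial graded vector space $\bar F_\bullet\to\bar A$ has an extra degeneracy, given by the inclusion of generators.

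\begin{lem}\label{lem:bounded}
The normalised chain complex of $\Ored(F_\bullet)_m$ is bounded, and its zeroth homology is $\Ored(A)_m$.
\end{lem}

\begin{proof}
For $m=0$ the simplicial module is constant, so let $m\ge1$. Choose a homogeneous basis of $\bar A$. Then $W_s$ has a basis of planar rooted trees with $s$ layers of vertices, whose leaves are labelled by basis elements of $\bar A$. Each degeneracy map is induced by the map on generators that inserts a layer of unary vertices.

A tree of level $l$ has at most $l$ leaves, so at most $l-1$ of its layers contain a vertex that is not unary. A monomial in $\cO(F_s)_m$ involves trees whose levels add up to $m$. If $s\ge m$, there is hence a layer in which all these trees are unary, and the monomial is degenerate. So the normalised complex of $\cO(F_\bullet)_m$ vanishes in degrees $s\ge m$, and the same holds for its quotient.

The algebra $A$ is the coequaliser of $F_1\rightrightarrows F_0$, and every homogeneous element of $\bar A$ lifts to one of $\bar F_0$. By the universal property in Definition \ref{defn:red}, $\Ored(A)$ is the coequaliser of $\Ored(F_1)\rightrightarrows\Ored(F_0)$ in commutative rings. This coequaliser is reflexive, so it is computed in vector spaces.
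\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:2}]
Let $m\le a$ and let $C$ be the complex of Lemma \ref{lem:bounded}. Its terms are direct summands of the modules $\Ored(F_s)_m$, so they are small and good by Lemma \ref{lem:free}. By the same lemma and the naturality of $\bar\pi$, the complex $\Phi C$ is the normalised complex of
\[
 S^{\le a}(\bar F_\bullet\ot Q)_m .
\]
This is obtained from $\bar F_\bullet$ by applying a functor of graded vector spaces, so it inherits the extra degeneracy. Its homology is therefore $S^{\le a}(\bar A\ot Q)_m$, concentrated in degree zero. Now apply Lemma \ref{lem:detect}(3).
\end{proof}

\begin{warning}
The last step needs the closed components to be deleted first. Even in characteristic zero $\cO(F_\bullet)$ usually has higher homology. Its invariant part is stably the free graded commutative algebra on the reduced cyclic homology of $A$ \cite{BR16}.
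\end{warning}

\begin{cor}\label{cor:mult}
Let $m_1,m_2,\dots$ be the levels of a homogeneous basis of $\bar A$, and let $m\le a$. For $|\lambda|=|\mu|\le a$, the multiplicity of $\nabla[\lambda,\mu]$ in $\Ored(A)_m$ is the coefficient of $u^m$ in $(s_\lambda*s_\mu)(u^{m_1},u^{m_2},\dots)$. No other induced module occurs.
\end{cor}

\begin{proof}
The last claim holds because $\Ored(A)_m$ is small. By \eqref{eqn:char} and Fact \ref{fact:good}(2), the multigraded dimension of $\Phi(\Ored(A)_m)$ is
\[
 \sum_{|\lambda|=|\mu|\le a}(\Ored(A)_m:\nabla[\mu,\lambda])\,s_\lambda(x)s_\mu(y).
\]
By the Cauchy identity \cite[I.7]{Mac95}, that of $S(\bar A\ot Q)$ is
\[
 \prod_{i,j,c}(1-x_iy_ju^{m_c})^{-1}=\sum_{|\lambda|=|\mu|}(s_\lambda*s_\mu)(u^{m_1},u^{m_2},\dots)\,s_\lambda(x)s_\mu(y).
\]
The map $\bar\pi$ preserves the multigrading. The Schur polynomials of degree $\le a$ in $a$ variables are linearly independent and the Kronecker product is commutative, so comparing coefficients gives the claim.
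\end{proof}

\part{Cocycles on Frobenius kernels}

For a $G$-module $Y$ we write $Y^{(r)}$ for its pullback along the $r$th Frobenius map $G\to G$. For modules defined over $\mathbb F_p$, such as $V$, this agrees with the twist used in the theory of strict polynomial functors.

\section{Extensions of Frobenius twists}\label{sec:twists}

\subsection{Strict polynomial functors}

We write $S^\nu=S^{\nu_1}\ot S^{\nu_2}\ot\cdots$, and similarly $\Gamma^\nu$ for divided powers. All functors are homogeneous and take finite-dimensional values.

\begin{fact}[{\cite[\S\S2--4]{FS97}}]\label{fact:P}\
\begin{enumerate}
\item The functors $S^\nu$ are injective cogenerators of $\cP$. For $\nu\in\mathbb N^N$, the space $\Hom_\cP(K,S^\nu)$ is dual to the $\nu$-weight space of $K(k^N)$.
\item The duality $K^\#(U)=K(U^*)^*$ is exact and exchanges $S^{\nu(r)}$ and $\Gamma^{\nu(r)}$.
\item For $N\ge D$, functors of degree $D$ are equivalent to modules over the Schur algebra $S(N,D)$. For $N\geq n$, evaluation on $V$ corresponds to truncation by an idempotent, with values in $S(n,D)$-modules. Extension groups over $S(n,D)$ agree with those over $G$.
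\item The functors $\Omega^i_d=S^{d-i}\ot\Lambda^i$ form the de Rham complex $\Omega_d^\bullet$, and the Cartier isomorphism gives $H^i(\Omega^\bullet_{pd})\cong(\Omega^i_d)^{(1)}$.
\end{enumerate}
\end{fact}

Let $A_r=\Ext^*_\cP(I^{(r)},I^{(r)})$, graded so that level $m$ is cohomological degree $2m$.

\begin{fact}\label{fact:FFSS}\
\begin{enumerate}
\item \cite[Theorem 4.10]{FS97} We have $A_r=k[e_1,\dots,e_r]/(e_1^p,\dots,e_r^p)$, with $e_j$ of cohomological degree $2p^{j-1}$.
\item \cite[Theorems 1.7 and 4.5]{FFSS99} Under the convolution product, the algebra
\[
 \bigoplus_{d\ge0}\ \bigoplus_{\substack{\lambda,\mu\in\mathbb N^a\\|\lambda|=|\mu|=d}}\Ext^*_\cP(\Gamma^{\lambda(r)},S^{\mu(r)})
\]
is the symmetric algebra on its part with $d=1$, which consists of $a^2$ copies of $A_r$.
\end{enumerate}
\end{fact}

The case $a=1$ of (2) is Theorem 4.5 of \cite{FFSS99}. The general case follows from their exponential formula, Theorem 1.7. It decomposes $\Ext^*_\cP(\Gamma^{\lambda(r)},S^{\mu(r)})$, by means of products, as the sum of the groups $\bigotimes_{i,j}\Ext^*_\cP(\Gamma^{c_{ij}(r)},S^{c_{ij}(r)})$ over all matrices $(c_{ij})$ with row sums $\lambda$ and column sums $\mu$.

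\subsection{The width of a functor}

\begin{defn}
A functor $F$ has \emph{width $\le w$ through degree $c$} if $\Ext^j_\cP(K,F)=0$ whenever $j\le c$ and $K(k^{w+j})=0$. It has \emph{width $\le w$} if this holds for all $c$.
\end{defn}

Note that $K(k^N)=0$ implies $K(k^{N'})=0$ for all $N'\le N$. By Fact \ref{fact:P}, $S^\nu$ has width $\le\ell(\nu)$ and every functor of degree $i$ has width $\le i$.

\begin{lem}\label{lem:width}
A functor has width $\le w$ through degree $c$ if and only if it has an injective resolution $J^\bullet$ in which, for $j\le c$, the term $J^j$ is a summand of a sum of functors $S^\nu$ with $\ell(\nu)\le w+j$. Consequently, bounds on the width through degree $c$ add under tensor products.
\end{lem}

\begin{proof}
If such a resolution exists and $K(k^{w+j})=0$, then $\Hom_\cP(K,J^j)=0$ by Fact \ref{fact:P}(1). Conversely, take the minimal injective resolution of $F$. A simple subfunctor $L\subset J^j$ has $\Ext^j_\cP(L,F)\ne0$, so $L(k^{w+j})\neq0$ if $j\le c$. It then embeds in some $S^\nu$ with $\ell(\nu)\le w+j$, and its injective hull is a summand of this $S^\nu$. For the last claim take the tensor product of two resolutions.
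\end{proof}

In particular $\Omega_d^i$ has width $\le i+1$. The next proof uses the two hypercohomology spectral sequences of the de Rham complex, as in \cite[\S4]{FS97}.

\begin{lem}\label{lem:twist}
If $F$ has width $\le w$ through degree $c$, then so does $F^{(1)}$. In particular $S^{\mu(r)}$ has width $\le\ell(\mu)$ for all $r$.
\end{lem}

\begin{proof}
We argue by induction on $c$, the case $c=-1$ being vacuous. Assume the claim for $c-1$.

First let $F=S^d$ and $w=1$. Let $j\le c$ and $K(k^{1+j})=0$. For $i+t=j$ we have $\Ext^t_\cP(K,\Omega^i_{pd})=0$, because $\Omega^i_{pd}$ has width $\le i+1$. So the $j$th hyper-Ext group of $K$ with values in $\Omega^\bullet_{pd}$ vanishes. The other spectral sequence converging to these groups has
\[
 E_2^{t,i}=\Ext^t_\cP\bigl(K,(\Omega_d^i)^{(1)}\bigr).
\]
The term $E_2^{j,0}=\Ext^j_\cP(K,S^{d(1)})$ supports no differentials, and receives them only from positions $(j-i-1,i)$ with $i\ge1$. By induction $(\Omega^i_d)^{(1)}$ has width $\le i+1$ through degree $c-1$. Since $K(k^j)=0$, those positions vanish. Hence $E_2^{j,0}=E_\infty^{j,0}=0$, as required.

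By Lemma \ref{lem:width} it follows that $S^{\nu(1)}$ has width $\le\ell(\nu)$ through degree $c$. For general $F$ choose a resolution $J^\bullet$ as in that lemma. Then $(J^\bullet)^{(1)}$ resolves $F^{(1)}$, and for $s\le c$ the term $(J^s)^{(1)}$ has width $\le w+s$ through degree $c$. If $j\le c$ and $K(k^{w+j})=0$, then $\Ext^t_\cP(K,(J^s)^{(1)})=0$ for all $s+t=j$. Hence $\Ext^j_\cP(K,F^{(1)})=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:3}}

\begin{proof}
Put $F=\Gamma^{\lambda(r)}$ and $F'=S^{\mu(r)}$, and let $D$ be their degree. By Lemma \ref{lem:twist} and duality, every $K$ with $K(V)=0$ satisfies
\begin{equation}\label{eqn:vanish}
 \Ext^t_\cP(K,F')=0\ \text{ for }t\le n-\ell(\mu),\qquad
 \Ext^t_\cP(F,K)=0\ \text{ for }t\le n-\ell(\lambda).
\end{equation}

Let $\varepsilon$ denote evaluation on $V$, as a functor to $S(n,D)$-modules. By Fact \ref{fact:P}(3) it is exact and has a right adjoint $\varepsilon_*$ with $\varepsilon\varepsilon_*\cong\mathrm{id}$. Choose an injective resolution $J^\bullet$ of $\varepsilon F'$. Then $\varepsilon_*J^\bullet$ is a complex of injectives, and $\Hom_\cP(F,\varepsilon_*J^\bullet)$ computes $\Ext^*_G(F(V),F'(V))$. Let $C$ be the cone of the map $F'\to\varepsilon_*J^\bullet$. Since $\varepsilon C$ is acyclic, all cohomology functors of $C$ vanish on $V$.

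Suppose that $K=H^j(C)$ is the lowest non-zero one. Then $\Ext^j_\cP(K,C)\ne0$. As $\Hom_\cP(K,\varepsilon_*J^\bullet)=0$, this group is $\Ext^{j+1}_\cP(K,F')$. So $j\ge n-\ell(\mu)$ by the first half of \eqref{eqn:vanish}.

The second half of \eqref{eqn:vanish}, applied to each cohomology functor of $C$, now shows that $\Ext^t_\cP(F,C)=0$ for $t\le2n-\ell(\lambda)-\ell(\mu)$. The theorem follows from the exact sequence
\[
 \Ext^{t-1}_\cP(F,C)\to\Ext^t_\cP(F,F')\to\Ext^t_G(F(V),F'(V))\to\Ext^t_\cP(F,C).\qedhere
\]
\end{proof}

\section{Identifying the cohomology ring}\label{sec:identify}

Write $M^t:=H^t(G_r,k)^{(-r)}$. Our strategy is to compute $\Phi(M^t)$ from the cohomology of $G$, and to recognise the answer from Theorem \ref{theorem:2}.

\subsection{The comparison map}

Evaluating extensions on $V$ and restricting to $G_r$, which acts trivially on $V^{(r)}$, gives algebra maps
\[
 A_r\longrightarrow H^*(G,\End(V)^{(r)})\xrightarrow{\ \mathrm{res}\ }(\End(V)\ot M^*)^G .
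\]
The even part of $M^*$ is commutative. As in \cite[\S5]{SFB97a} we therefore obtain a $G$-equivariant ring map
\[
 \rho:\cO(A_r)\longrightarrow M^*
\]
that sends level $m$ to degree $2m$. The monomials $e_1^{c_1}\cdots e_r^{c_r}$ with $0\le c_j<p$ have the distinct levels $0,1,\dots,p^r-1$. So every homogeneous element of $A_r$ is a multiple of one of them, and $\Ored(A_r)=R_{n,r}$ with $X_j=X_{e_j}$.

We also have a ring map
\[
 \gamma:S(A_r\ot Q)\longrightarrow H^*(G,\cS^{(r)}),\qquad w\ot q_{ij}\longmapsto(\iota_{ij})_*(w).
\]
It sends $1\ot q_{ij}$ to $q_{ij}$, and so induces $\bar\gamma:S(\bar A_r\ot Q)\to H^*(G,\cH^{(r)})$. The identity
\begin{equation}\label{eqn:compatible}
 \mathrm{res}\circ\gamma=(\rho\ot\mathrm{id})\circ\pi\ :\ S(A_r\ot Q)\longrightarrow(M^*\ot\cS)^G
\end{equation}
holds because both sides are ring maps, and they agree on generators by the definition of $\rho$.

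\begin{proposition}\label{prop:twisted}
Let $d\le a$ and $t\le 2(n-d)$. Then $H^t(G,\cH_d^{(r)})$ vanishes for odd $t$. For $t=2m$ the map $\bar\gamma$ identifies it with $S^d(\bar A_r\ot Q)_m$.
\end{proposition}

\begin{proof}
The module $\cS_e$ is the sum of the modules $\Hom(\Gamma^\lambda(V),S^\mu(V))$ over $\lambda,\mu\in\mathbb N^a$ with $|\lambda|=|\mu|=e$. These compositions have at most $e$ non-zero parts, and evaluation takes the convolution product to the cup product. By Theorem \ref{theorem:3} and Fact \ref{fact:FFSS}(2), $\gamma$ therefore identifies $H^t(G,\cS_e^{(r)})$ with the part of $S^e(A_r\ot Q)$ in cohomological degree $t$, as long as $t\le2(n-e)$.

Put $N=2(n-d)$. The twist of \eqref{eqn:koszul} gives a spectral sequence
\[
 E_1^{-s,t}=H^t(G,\cS_{d-s}^{(r)})\ot\Lambda^sQ\ \Longrightarrow\ H^{t-s}(G,\cH_d^{(r)}).
\]
In the region $t\le N+2s$ its first page is the Koszul complex of $S(A_r\ot Q)$ with respect to $Q$. Since $S(A_r\ot Q)=S(Q)\ot S(\bar A_r\ot Q)$, that Koszul complex is a resolution of $S(\bar A_r\ot Q)$.

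Consider a position of total degree $t-s\le N$. It lies in the region, and so does the source of the differential $d_1$ entering it. For $s\ge1$ so does the target of the differential leaving it, unless $(s,t)=(1,N+1)$. In that one case $E_1^{-s,t}=0$, because $t$ is odd. Hence in total degrees $\le N$ the second page is concentrated in the column $s=0$, where it equals $S^d(\bar A_r\ot Q)$. No further differential can enter or leave these groups, and the claim follows.
\end{proof}

To apply Lemma \ref{lem:detect} we need a bound on the weights of $M^t$.

\begin{fact}[{\cite[I.9]{Jan03}, \cite[\S1]{FS97}}]\label{fact:May}
Let $H$ be $\GL_n$ or $\SL_n$, with Lie algebra $\mathfrak h$. As a module over the diagonal torus of $\GL_n$, $H^t(H_r,k)$ is a subquotient of the degree $t$ part of
\[
 \bigotimes_{j=1}^r\Lambda\bigl(\mathfrak h^{*(j-1)}\bigr)\ot S\bigl(\mathfrak h^{*(j)}\bigr),
\]
where the exterior generators have degree one and the polynomial generators have degree two.
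\end{fact}

This is the May spectral sequence. For $p=2$ its initial page is usually written as a polynomial algebra on the generators of degree one, which has the same graded character.

\begin{lem}\label{lem:small}
The module $M^t$ is small for $t\le n$.
\end{lem}

\begin{proof}
All weights in Fact \ref{fact:May} have coordinate sum zero. The weight $\nu$ of a generator of degree one has $\sum|\nu_i|\le2p^{r-1}\le p^r$, and that of a generator of degree two has $\sum|\nu_i|\le2p^r$. After dividing by $p^r$, the weights of $M^t$ therefore satisfy $\sum|\nu_i|\le t$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theorem:1}]
We show by induction on $t\le n$ that $M^t=0$ if $t$ is odd, and that $\rho$ induces an isomorphism $\Ored(A_r)_m\cong M^{t}$ if $t=2m$. In either case $M^t$ is then good by Theorem \ref{theorem:2}. The case $t=0$ is clear, so let $t>0$.

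For a good module $Y$ consider the Lyndon--Hochschild--Serre spectral sequence
\[
 E_2^{s,j}=H^s(G,M^j\ot Y)\ \Longrightarrow\ H^{s+j}(G,Y^{(r)}).
\]
For $j<t$ the module $M^j$ is good by induction, so $E_2^{s,j}=0$ for $s>0$. Hence the edge map is an isomorphism
\begin{equation}\label{eqn:edge}
 \mathrm{res}:H^t(G,Y^{(r)})\xrightarrow{\ \cong\ }(M^t\ot Y)^G .
\end{equation}
We will use this for $Y=k$ and for $Y=\cH_d$ with $d\le a$. Proposition \ref{prop:twisted} applies to the latter, because $t\le n\le2(n-d)$.

If $t$ is odd, then \eqref{eqn:edge} and Proposition \ref{prop:twisted} give $\Phi(M^t)=0$. So $M^t=0$ by Lemmas \ref{lem:small} and \ref{lem:detect}(1).

Now let $t=2m$. Taking $Y=k$ gives $(M^t)^G=H^t(G,k)=0$, so $\rho$ kills all invariants of level $m$. It kills those of lower positive level for the same reason. The relations defining $\Ored(A_r)$ are invariants of positive level, so $\rho$ induces a map $\bar\rho:\Ored(A_r)_m\to M^t$. By \eqref{eqn:compatible} the composite
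\[
 S^{\le a}(\bar A_r\ot Q)_m\xrightarrow{\ \bar\pi\ }\Phi(\Ored(A_r)_m)\xrightarrow{\ \Phi(\bar\rho)\ }\Phi(M^t)
\]
equals $\mathrm{res}\circ\bar\gamma$. This is an isomorphism by Proposition \ref{prop:twisted} and \eqref{eqn:edge}. The map $\bar\pi$ is an isomorphism by Theorem \ref{theorem:2}, and hence so is $\Phi(\bar\rho)$. The source and target of $\bar\rho$ are small and its source is good. By Lemma \ref{lem:detect}(2), $\bar\rho$ is an isomorphism. This completes the induction.

It remains to see that $\rho$ kills the coefficients of $\det(z-X_w)-z^n$ in all degrees. Embed $\GL_n$ in $\GL_N$ in the standard way. The value of $w\in\bar A_r$ on a representation is natural in that representation, and it is zero on a trivial one because $H^{>0}(G,k)=0$. So the matrix $\rho(X_w)$ for $\GL_N$ restricts to the block sum of the matrix $\rho(X_w)$ for $\GL_n$ and a zero matrix. Each coefficient for $\GL_n$ is therefore the restriction of a coefficient of the same degree for $\GL_N$. The latter vanishes once $N$ is at least that degree.
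\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:4}]
The algebra $\bar A_r$ has one basis element in each of the levels $1,\dots,p^r-1$. The multiplicities are therefore given by Theorem \ref{theorem:1} and Corollary \ref{cor:mult}. If $|\lambda|>a$, both the multiplicity and the stated coefficient are zero, the latter because $|\lambda|>m$. By \eqref{eqn:edge} and Fact \ref{fact:good}(2), the dimension of $H^{2m}(G,\nabla[\lambda,\mu]^{(r)})$ is the multiplicity of $\nabla[\mu,\lambda]$ in $M^{2m}$. The formula is symmetric in $\lambda$ and $\mu$.
\end{proof}

\subsection{The special linear group and the range of degrees}

\begin{cor}
For $2t<n$, restriction is an isomorphism $H^t(G_r,k)\cong H^t((\SL_n)_r,k)$. In these degrees Theorem \ref{theorem:1} hence also describes the cohomology of the Frobenius kernels of $\SL_n$.
\end{cor}

\begin{proof}
The determinant identifies $G_r/(\SL_n)_r$ with the linearly reductive group scheme $\mu_{p^r}$. So $H^t(G_r,k)$ is the space of $\mu_{p^r}$-invariants in $H^t((\SL_n)_r,k)$. A weight of the latter module is congruent to $(c,\dots,c)$ modulo $p^r$, where $c$ is the character by which $\mu_{p^r}$ acts. By Fact \ref{fact:May} it is a sum of at most $t$ multiples of roots, so it has at most $2t<n$ non-zero coordinates. Hence $c\equiv0$ and $\mu_{p^r}$ acts trivially.
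\end{proof}

\begin{warning}\label{war:sharp}
Some bound on the degree is needed in Theorem \ref{theorem:1}, as the rank one calculation of \cite{Ngo13} shows. Let $n=r=2$, let $B=TU$ be the lower triangular subgroup, and let $\alpha$ be the positive root. Then $H^*(B_2,k)=H^*(U_2,k)^{T_2}$, and all its weights are non-negative multiples of $\alpha$. By Kempf's vanishing theorem and \cite[II.12.2]{Jan03}, $M^t$ is induced from $H^t(B_2,k)^{(-2)}$ and is non-zero whenever this module is.

The ring $H^*(U_2,k)$ has classes $\eta$ of degree one and $\theta$ of degree two, both of weight $p\alpha$, with $\eta\theta^{p-1}\ne0$ \cite[I.4.27]{Jan03}. This product has weight $p^2\alpha$, so $M^{2p-1}\neq0$. For $p=2$ we obtain an odd class in degree $n+1$. We do not know the optimal range for large $n$.
\end{warning}

\end{document}
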